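\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\aut}{\mathrm{aut}_1}
\newcommand{\LM}{M^{S^1}}

\title{Self-equivalences and free loops, one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a simply connected closed oriented manifold of dimension $N$.
F\'elix and Thomas showed that evaluation defines, over any field, an algebra
homomorphism $\Psi$ from $H_*(\Omega\,\aut M)$ to the Chas--Sullivan algebra
$H_{*+N}(\LM)$, and that in characteristic zero $\Psi$ identifies
$\pi_n(\Omega\,\aut M)\otimes\Bbbk$ with the Hodge summand
$H^{(1)}_{n+N}(\LM)$. We prove this, for all $n\geq 0$, without any algebraic
model of $\aut M$ or of a space of sections. Injectivity and surjectivity both
come from extending a section of the free loop fibration over a single handle.
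\end{abstract}

\vspace{5mm}\noindent{\bf AMS Classification}: 55P35, 55P50, 55P62, 55S35

\vspace{2mm}\noindent{\bf Key words}: Free loop space, loop product,
self-equivalences, Hodge decomposition, power maps, obstruction theory.

\vspace{5mm}\noindent{\bf 1. Introduction.}
Throughout, $M$ is a simply connected closed oriented $N$-manifold with base
point $x_0$, and homology has coefficients in a field $\Bbbk$. We take $M$
smooth, as in \cite{CS}; Remark 2 covers topological manifolds. We write
$q:\LM\to M$ for the free loop fibration, $\Omega M$ for its fibre, and
$\sigma:M\to\LM$ for the inclusion of the constant loops. The monoid of
self-maps of $M$ homotopic to the identity is $\aut M$, and we put
$G=\Omega\,\aut M$.

Since $G$ is the loop space of a monoid, $H_*(G)$ is a commutative graded
algebra. So are $\bH_*(M)=H_{*+N}(M)$, with the intersection product, and
$\bH_*(\LM)=H_{*+N}(\LM)$, with the loop product of M.~Chas and D.~Sullivan
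\cite{CS}. The unit of the latter is $\sigma_*[M]$. The two theorems below are
due to Y.~F\'elix and J.-C.~Thomas \cite{FT}.

\vspace{3mm}\noindent{\bf Theorem 1.} {\sl Over any field, the map
$$\Phi:M\times G\to\LM,\qquad \Phi(x,g)(\tau)=g(\tau)(x),$$
induces a homomorphism of commutative graded algebras
$\bH_*(M)\otimes H_*(G)\to\bH_*(\LM)$. In particular
$$\Psi:H_*(G)\to\bH_*(\LM),\qquad \Psi(b)=\Phi_*([M]\times b),$$
is a homomorphism of commutative graded algebras.}

\vspace{3mm}
Suppose now that $\Bbbk$ has characteristic zero. Then $H^*(\LM)$ is the
Hochschild homology of a commutative model of $M$, and so carries the Hodge
decomposition $\bigoplus_{l\geq0}H^*_{(l)}(\LM)$ of \cite{GS,Vi}. We denote
the dual decomposition by $\bigoplus_{l\geq0}H_*^{(l)}(\LM)$, and the
components of a class $z$ by $z^{(l)}$. For $k\geq1$, let $P_k$ be the power
map, $(P_k\gamma)(\tau)=\gamma(k\tau)$ for $\tau\in S^1=\mathbb R/\mathbb Z$.
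D.~Burghelea, Z.~Fiedorowicz and W.~Gajda \cite{BFG} (see also \cite{Bu})
proved that the power maps induce the Adams operations of Hochschild homology,
that is,
\begin{equation}\label{power}
P_k\ \text{acts on}\ H_*^{(l)}(\LM)\ \text{as multiplication by}\ k^l .
\end{equation}
We use nothing else about the Hodge decomposition.

Let $h(u)=u_*[S^n]$ denote the Hurewicz class of a sphere $u$. For
$u\in\pi_n(G)$ we put
$$\psi(u)=\bigl(\Psi h(u)\bigr)^{(1)}\in H^{(1)}_{n+N}(\LM).$$
When $n=0$ we have $h(g)=g-1$ in the group algebra $H_0(G)$. As
$\Psi(1)=\sigma_*[M]$ is fixed by $P_2$, this gives $\psi(g)=\Psi(g)^{(1)}$.

\vspace{3mm}\noindent{\bf Theorem 2.} {\sl Let $\Bbbk$ have characteristic
zero. For every $n\geq0$, the map $\psi$ is additive and induces an isomorphism
$$\pi_n(\Omega\,\aut M)\otimes\Bbbk\ \xrightarrow{\ \cong\ }\ H^{(1)}_{n+N}(\LM).$$
Dually, $\theta(\xi)(u)=\langle\xi,\Psi h(u)\rangle$ defines an isomorphism
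$\theta:H^{n+N}_{(1)}(\LM)\to(\pi_n(G)\otimes\Bbbk)^\vee$. For $n\geq1$ one has
$\psi=\Psi\circ h$.}

\vspace{3mm}
The proof of Theorem 2 in \cite{FT} builds a finite dimensional model of $M$,
applies A.~Haefliger's model for spaces of sections \cite{Ha}, and compares two
complexes by a computation with structure constants. One can also start from
Sullivan's description of $\pi_*(\aut M)\otimes\Q$ by derivations \cite{Su} and
apply Poincar\'e duality, but the resulting isomorphism must then be compared
with $\Psi\circ h$. K.~Kuribayashi, T.~Naito, S.~Wakatsuki and T.~Yamaguchi
\cite{KNWY} make this comparison using Brown--Szczarba models. See \cite{Na}
for an extension to other mapping spaces. Each of these routes depends on a
theorem which computes the rational homotopy of a space of self-maps or of
sections.

The proof below needs no such theorem. A point of $G$ is a section of $q$.
When a section is extended over a handle, both the obstruction and the freedom
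of choice lie in $\pi_*(\Omega M)$, and the homology exact sequence of the
handle displays their Hurewicz classes. Apart from (\ref{power}), the only
input from rational homotopy theory is the Milnor--Moore theorem for
$\Omega M$, which is also used in \cite{FT}.

The description of $G$ by sections is taken from \cite{FT}. Removing
obstructions of finite order by composing with a self-map is a classical
device, found for instance in \cite{Se}. The closest work in spirit is that of
R.~Cohen and J.~Jones \cite{CJ2}, who realize $\Psi$ by a map of ring spectra
and view string topology as the linearization of a gauge group. Our proof of
Theorem 1 is the standard naturality argument for Gysin maps \cite{GrS,Ta},
and no novelty is claimed for it.

\vspace{3mm}
The text continues with the following sections.

\noindent 2. Proof of Theorem 1.

\noindent 3. Proof of Theorem 2.

\noindent 4. Further comments and an example.

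\vspace{5mm}\noindent{\bf 2. Proof of Theorem 1.}
Let $X\to M\times M$ be a fibration, and let $X_\Delta$ be its part over the
diagonal. Cap product with the pull-back of the Thom class of the diagonal
sends $H_*(X)$ to the homology of the part over a tubular neighbourhood, which
is homotopy equivalent to $X_\Delta$. This defines
$\Delta^!:H_*(X)\to H_{*-N}(X_\Delta)$. By the usual properties of cap
products, $\Delta^!$ commutes with maps over $M\times M$, and for
$X\times Y\to X\to M\times M$ it satisfies
$\Delta^!(a\times b)=\Delta^!(a)\times b$.

Write $|\cdot|$ for the unshifted degree and $c$ for composition of loops. The
intersection product and the loop product are given by
$$a\cdot a'=(-1)^{N(|a|-N)}\Delta^!(a\times a'),\qquad
z\cdot z'=(-1)^{N(|z|-N)}c_*\Delta^!(z\times z');$$
see \cite{CJ1}, and \cite[\S3]{Ta} for the signs. The map $\Phi$ lies over
$M$, and the diagram
$$
\begin{array}{ccccc}
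(M\times G)\times(M\times G)&\supset&M\times G\times G&
\xrightarrow{\ \mathrm{id}\times c\ }&M\times G\\[1mm]
\big\downarrow{\scriptstyle\Phi\times\Phi}&&\big\downarrow&&
\big\downarrow{\scriptstyle\Phi}\\[1mm]
\LM\times\LM&\supset&\LM\times_M\LM&\xrightarrow{\quad c\quad}&\LM
\end{array}
$$
commutes, its middle column being the part of the left one over the diagonal.
Hence, for $a,a'\in H_*(M)$ and $b,b'\in H_*(G)$,
\begin{align*}
\Phi_*(a\times b)\cdot\Phi_*(a'\times b')
&=(-1)^{N(|a|+|b|-N)+|b||a'|}\,\Phi_*\bigl(\Delta^!(a\times a')\times bb'\bigr)\\
&=(-1)^{|b|(|a'|-N)}\,\Phi_*\bigl((a\cdot a')\times bb'\bigr).
\end{align*}
The last sign is the Koszul sign of $\bH_*(M)\otimes H_*(G)$. Finally
$\Phi_*([M]\times1)=\sigma_*[M]$ is the unit. \hfill$\square$

\vspace{5mm}\noindent{\bf 3. Proof of Theorem 2.}
By extension of scalars it is enough to treat $\Bbbk=\Q$. The power maps act on
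$\LM$, on $\Omega M$ and on $G$. They commute with $\Phi$ and satisfy
$P_kP_m=P_{km}$. On the homotopy groups of a loop space, including $\pi_0$, the
map $P_k$ sends each element to its $k$-th power.

When $P_2$ acts on a finite dimensional vector space $V$, we have
$$V=\ker(P_2-2)^r\oplus\mathrm{im}\,(P_2-2)^r\qquad\text{for $r$ large.}$$
We denote the first summand by $V^{(1)}$, and the projection onto it by
$v\mapsto v^{(1)}$. A linear map commuting with $P_2$ respects both summands, so
$V\mapsto V^{(1)}$ preserves exact sequences. By (\ref{power}), this notation
agrees with the previous one on $H_*(\LM)$. The homology groups to which we
apply it are finite dimensional by the Serre spectral sequence.

\vspace{3mm}\noindent{\bf Lemma.} {\sl We have $H_0^{(1)}(\Omega M)=0$, and $h$
induces isomorphisms $\pi_j(\Omega M)\otimes\Q\cong H_j^{(1)}(\Omega M)$ for
$j\geq1$.}

\vspace{3mm}\noindent{\bf Proof.}
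By the Milnor--Moore theorem (\cite{MM}, \cite[Theorem 21.5]{FHT}), $h$
identifies $\pi_*(\Omega M)\otimes\Q$ with the Lie algebra $L$ of primitive
elements of $H_*(\Omega M)$, and $L$ generates this algebra. Let $U_l$ be the
span of the products of at most $l$ elements of $L$. Since $P_2$ is the
coproduct followed by the product, it sends a product of $l$ primitives to a
sum of $2^l$ reorderings of it, with Koszul signs. So $P_2$ acts as $2^l$ on
$U_l/U_{l-1}$. It is therefore $2$ on $L$, while $P_2-2$ is invertible on
$H_*(\Omega M)/L$. \hfill$\square$

\vspace{3mm}
Let $W$ be a compact oriented $d$-manifold, possibly with boundary, and let
$f:W\to M$ be a map. Denote by $E\to W$ the pull-back of $q$, and by $E_X$ its
part over $X\subset W$. The power maps act on $E$ and on its sections. Suppose
that $W$ is obtained from a compact $d$-manifold $K$ by attaching finitely many
handles. For a section $s$ over $K$ we put
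$$\cH(K)=H_d^{(1)}(E_K,E_{\partial K}),\qquad [s]=(s_*[K])^{(1)}\in\cH(K),$$
and likewise for $W$. All pairs of subspaces of $W$ used below are NDR pairs, so
excision applies to their preimages in $E$. In particular
$$H_d(E_W,E_{\partial W})\to H_d(E_W,E_{W\setminus(K\setminus\partial K)})
\cong H_d(E_K,E_{\partial K})$$
defines a restriction $v\mapsto v|_K$ from $\cH(W)$ to $\cH(K)$. Restriction is
transitive and commutes with $P_k$. Moreover $[P_ks]=P_k[s]$, and
$[t]|_K=[t|_K]$ for a section $t$ over $W$. We shall deduce Theorem 2 from the
next statement.

\vspace{3mm}\noindent{\bf Theorem 3.} {\sl Let $v\in\cH(W)$, and let $s$ be a
section over $K$ with $[s]=v|_K$. Then, for some $k\geq1$, the section $P_ks$
extends to a section $t$ over $W$ with $[t]=P_kv$.}

\vspace{3mm}\noindent{\bf Proof.}
As $P_kP_m=P_{km}$, we may replace $(s,v)$ by $(P_ks,P_kv)$ at any stage, and
by induction we may assume that there is only one handle. So $W=K\cup T$, where
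$T=D^\lambda\times D^\mu$ and $\lambda+\mu=d$. The handle meets $K$ in
$A=S^{\lambda-1}\times D^\mu$ and meets $\partial W$ in
$B=D^\lambda\times S^{\mu-1}$. It retracts onto the union of $A$ and the core
$D^\lambda\times0$.

Evaluation at $x_0$ is a fibre bundle $\mathrm{Homeo}(M)\to M$, and $T$ is a
disc. Hence there is a continuous family of homeomorphisms $\varphi_w$ of $M$,
for $w\in T$, with $\varphi_w(x_0)=f(w)$. The map
$(w,\gamma)\mapsto(w,\varphi_w\circ\gamma)$ identifies $T\times\Omega M$ with
$E_T$ and commutes with every $P_k$. Sections over subsets of $T$ thus become
maps to $\Omega M$. In particular, a section over the union of $K$ and the core
always extends to $W$. We also obtain
\begin{equation}\label{handle}
H_j(E_T,E_B)\cong H_j\bigl((D^\mu,S^{\mu-1})\times\Omega M\bigr)
\cong H_{j-\mu}(\Omega M).
\end{equation}
This isomorphism has the following property.

\begin{itemize}
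\item[$(*)$] If $\Sigma$ is a sphere and $g:\Sigma\times D^\mu\to E_T$
preserves the $D^\mu$-coordinate, then $g_*[\Sigma\times D^\mu]$ corresponds,
up to sign, to the Hurewicz class of $g|_{\Sigma\times0}$ in $\Omega M$.
\end{itemize}

\noindent Indeed, the $\Omega M$-component of $g$ is homotopic to a map which
does not depend on the $D^\mu$-coordinate.

By excision and (\ref{handle}), the triple
$(E_W,E_{\partial W\cup T},E_{\partial W})$ gives an exact sequence
\begin{equation}\label{exact}
H^{(1)}_\lambda(\Omega M)\xrightarrow{\ i\ }\cH(W)\longrightarrow\cH(K)
\xrightarrow{\ \partial\ }H^{(1)}_{\lambda-1}(\Omega M),
\end{equation}
whose middle arrow is the restriction. All its maps commute with $P_k$.

\vspace{3mm}\underline{First step: extending the section.}
Let $\alpha:S^{\lambda-1}\to\Omega M$ be the restriction of $s$ to the boundary
of the core. If $\lambda\leq1$, it extends over the core because $\Omega M$ is
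connected. Let $\lambda\geq2$. The boundary of $[K]$, taken modulo
$\partial W$, is $\pm[A]$. So $(*)$ and the Lemma give
$\partial[s]=\pm h(\alpha)$. But $[s]=v|_K$, so $h(\alpha)=0$ by
(\ref{exact}). By the Lemma $\alpha$ has finite order, and some $P_k\alpha$
extends over the core. After replacing $(s,v)$ by $(P_ks,P_kv)$, we may
therefore assume in all cases that $s$ extends to a section $t$ over $W$.

\vspace{3mm}\underline{Second step: correcting its class.}
The class $v-[t]$ restricts to zero on $K$, so $v-[t]=i(y)$ for some
$y\in H^{(1)}_\lambda(\Omega M)$. If $\lambda=0$, then $y=0$ and we are done.
Otherwise the Lemma gives $m\geq1$ and $\beta\in\pi_\lambda(\Omega M)$ with
$P_my=my=h(\beta)$. After applying $P_m$ to $s$, $t$ and $v$, we may assume that
$$v-[t]=i(h(\beta)).$$

Modify $t$ in the interior of the core by inserting the sphere $\pm\beta$, leave
it unchanged over $K$, and extend the result to a section $t'$ over $W$. In the
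difference $t'_*[W]-t_*[W]$, the parts over $K$ cancel. What remains is the
image, under $t'\cup t$, of the fundamental class of the double
$T\cup_AT=S^\lambda\times D^\mu$. On $S^\lambda\times0$ this map has Hurewicz
class $\pm h(\beta)$. By $(*)$, the right choice of sign gives
$[t']-[t]=i(h(\beta))$. Hence $[t']=v$. \hfill$\square$

\vspace{3mm}\noindent{\bf End of the proof of Theorem 2.}
We show that $\psi$ is additive, and that its cokernel and kernel are torsion.
The assertion about $\theta$ then follows by transposition.

\vspace{3mm}\underline{Additivity.}
For $n\geq1$ we have $P_2\Psi h(u)=\Psi h(2u)=2\Psi h(u)$. So
$\psi=\Psi\circ h$, which is additive.

For $g$ in the abelian group $\pi_0(G)=\pi_1(\aut M)$, consider the polynomial
$F_g(X)=\sum_l\Psi(g)^{(l)}X^l$ with coefficients in $\bH_0(\LM)$. By
(\ref{power}), $F_g(k)=\Psi(g^k)$ for all $k\geq1$. Theorem 1 then gives
$$F_{gg'}=F_gF_{g'},$$
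since the two sides agree at every positive integer. The constant term $F_g(0)$
is invertible, because $F_gF_{g^{-1}}=1$, and idempotent, because
$F_g(X)^2=F_g(2X)$. So it equals $1$, and comparing linear terms gives
$\psi(gg')=\psi(g)+\psi(g')$.

\vspace{3mm}
For the two remaining points we apply Theorem 3 to $W=M\times Z$ and
$K=M\times Y$, with $f$ the projection. Here $Z$ is a sphere or a disc, obtained
from $Y$ by attaching one disc $D$ of the same dimension along its whole
boundary. The products of $D$ with the handles of a handle decomposition of $M$
are handles which build $W$ from $K$. We have $E=\LM\times Z$. By the
exponential law, the sections over $M\times Y$ are exactly the maps
$$\hat u(x,y)=\bigl(\Phi(x,u(y)),y\bigr),\qquad\text{where }u:Y\to G,$$
and likewise over $M\times Z$.

Let $p\in S^n$ be opposite to the base point, with $[S^0]$ equal to $p$ minus
the base point. For a based map $u:S^n\to G$, the K\"unneth formula gives
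$$\hat u_*[M\times S^n]=\sigma_*[M]\times[S^n]+\Psi h(u)\times[p].$$
The first term is fixed by $P_2$, and so
\begin{equation}\label{class}
[\hat u]=\psi(u)\times[p].
\end{equation}

\underline{Surjectivity.}
Let $z\in H^{(1)}_{n+N}(\LM)$. Take $Z=S^n$, and let $Y$ be the hemisphere
centred at the base point. Let $s$ be the section by constant loops, and let
$v=z\times[p]$. Then $[s]=0$ because $P_2s=s$, and $v|_K=0$ because $p\notin Y$.
Theorem 3 provides a based map $u:S^n\to G$ with $[\hat u]=P_kv$. By
(\ref{class}) and (\ref{power}), $\psi(u)=kz$.

\vspace{3mm}\underline{Injectivity.}
Let $u:S^n\to G$ be a based map with $\psi(u)=0$. Take $Z=D^{n+1}$, and let
$Y=S^n\times I$ be a collar of its boundary. Let $s$ be the section given by $u$
on each sphere of the collar. Then $[s]=\pm[\hat u]\times[I]=0$ by
(\ref{class}). Theorem 3, with $v=0$, shows that some $P_ku$ extends over
$D^{n+1}$. So $u$ has finite order in $\pi_n(G)$. \hfill$\square$

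\vspace{5mm}\noindent{\bf 4. Further comments and an example.}

\vspace{3mm}\noindent{\bf Remark 1.}
The polynomials $F_g$ satisfy $F_g(X+X')=F_g(X)F_g(X')$, since this holds at
positive integers. Differentiating gives $\Psi(g)^{(l)}=\psi(g)^l/l!$. In degree
zero, the isomorphism of Theorem 2 is thus the logarithm of $\Psi$.

\vspace{3mm}\noindent{\bf Remark 2.}
Smoothness was used twice, and can be avoided both times. Let $M$ be a
topological manifold. In Section 2, every neighbourhood $U$ of the diagonal
contains a smaller one which deforms into the diagonal within $U$, keeping the
diagonal fixed. Lifting these deformations shows that
$H_*(X_\Delta)=\varprojlim H_*(X_U)$. So the same cap product defines
$\Delta^!$, with the same properties.

In Section 3 we needed a handle decomposition of $M$. By
\cite[Essay III, \S2]{KS}, the manifold $M\times D^6$ has one. It then suffices
to multiply $W$ and $K$ by $D^6$, which changes neither the groups $\cH$ nor the
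homotopy classes of sections.

\vspace{3mm}\noindent{\bf Remark 3.}
For $n\geq1$, the argument does not need $M$ to be simply connected. Let $M$ be
connected, and replace $\LM$ and $\Omega M$ by the components $L_0$ and
$\Omega_0$ of the constant loops. Define $H^{(1)}$ by means of $P_2$, as in
Section 3. The Lemma holds for $\Omega_0$, which is the loop space of the
universal cover, and its proof shows that a nonzero polynomial in $P_2$ kills
$H_j(\Omega_0)$. By the Serre spectral sequence, the same is true of the other
homology groups involved. This replaces finite dimensionality, and Theorem 3 and
the proof of injectivity are unchanged.

The proof of surjectivity gives $\psi(u)=P_kz$, whence $P_k\psi(u)=P_k(kz)$. Now
$P_k$ is invertible on $H^{(1)}_*(\Omega_0)$, and therefore on $H_*^{(1)}(L_0)$,
by the five lemma applied over the handles of $M$. So again $\psi(u)=kz$, and
$$\Psi\circ h:\ \pi_n(\Omega\,\aut M)\otimes\Q\ \xrightarrow{\ \cong\ }\
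H^{(1)}_{n+N}(L_0;\Q),\qquad n\geq1 .$$

\vspace{1mm}\noindent{\bf Example.}
Let $M$ be a simply connected compact Lie group. Translation identifies $\LM$
with $M\times\Omega M$, and $P_k$ with $\mathrm{id}\times P_k$. By the Lemma,
$H^{(1)}_*(\LM;\Q)=H_*(M;\Q)\otimes\pi_*(\Omega M)$. Theorem 2 and Poincar\'e
duality then give back the classical formula
$$\pi_r(\aut M)\otimes\Q\cong\bigoplus_{j\geq0}H^j(M;\Q)\otimes\pi_{r+j}(M),
\qquad r\geq1 .$$

\end{document}
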